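\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{properties}[theorem]{Elementary Properties}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier dimension of 1D GMC]{A short proof of the Garban--Vargas conjecture for 1D GMC\\ via forward and backward martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Lin--Qiu--Tan which determines the Fourier dimension of every sub-critical Gaussian multiplicative chaos with exact logarithmic kernel on the unit interval. The proof rests on the observation that the approximating densities produce martingale differences in the space variable, read either from left to right or from right to left. One scalar inequality, proved in a few lines, then controls all scales.
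\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Fourier decay of Gaussian multiplicative chaos (GMC) on $[0,1]$. At a frequency $\xi$, the scales finer than $1/\xi$ are handled by independence. The coarser scales are usually handled by a second argument, based on the regularity of the approximating density. We show that on the interval the order structure of the line makes the second argument unnecessary.

\subsection{Background}
The theory of GMC is due to Kahane \cite{Kah85}; see \cite{RV14} for a survey. Polynomial Fourier decay was obtained for small parameters by Falconer and Jin \cite{FJ19} in the plane, and by Garban and Vargas \cite{GV23} on the circle. The Garban--Vargas conjecture predicts that the Fourier dimension equals the correlation dimension.

Lin, Qiu and Tan \cite{LQT24} proved this on the unit interval, by developing the vector-valued martingale method of Chen--Han--Qiu--Wang \cite{CHQW24}; see \cite{LQT25, CLQ25} for extensions. Their proof combines the martingale type of $\ell^q$ with H\"older estimates, a dyadic discretization and Abel summation.

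The simplest earlier proof known to us is that of Orsoni and Verreault \cite{OV26}. They pass to a smooth finite-range model by a comparison of covariances, and cut the chaos once, near the scale $1/\xi$. The coarse part is treated by derivative estimates and repeated integration by parts. The fine part is treated by an inequality for independent sums in weighted Fourier spaces, together with moment bounds for GMC. Both \cite{LQT24} and \cite{OV26} deduce the upper bound from the known correlation dimension \cite{Ber23}.

\subsection{Main result}
For $\gamma\in(0,\sqrt2)$, let $\mu_\gamma$ be the GMC measure on $[0,1]$ with parameter $\gamma$ and covariance kernel $\log\frac1{|t-u|}$ (see \S~\ref{sec-gmc}). Put
\[
D_\gamma:=\begin{cases}
1-\gamma^2 & \text{if } 0<\gamma<\sqrt2/2,\\
(\sqrt2-\gamma)^2 & \text{if } \sqrt2/2\le\gamma<\sqrt2.
\end{cases}
\]

\begin{theorem}[Lin--Qiu--Tan]\label{thm-main}
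Let $0<\gamma<\sqrt2$. Then $\dim_F(\mu_\gamma)=D_\gamma$ with probability one.
\end{theorem}

Our contribution is the proof. Beyond basic probability, it quotes only the existence and non-degeneracy of $\mu_\gamma$ and the Fourier formula for the Riesz energy. It needs no Banach space inequality, no path regularity, no change of model, no moment of $\mu_\gamma$ of order greater than one, and no multifractal theorem. On the other hand, it is one-dimensional in nature, whereas the method of \cite{OV26} covers general smooth kernels in all dimensions.

\subsection{Outline of the proof of Theorem \ref{thm-main}}

\subsubsection{The upper bound}
As is customary in multifractal analysis (see \cite{RV14, Ber23}), we compare $\mu_\gamma$ with a second chaos $\mu_\beta$ built from the same field. One Gaussian change of mean shows that, if $\mu_\gamma$ had finite $s$-energy for some $s>D_\gamma$, then a suitable $\mu_\beta$ would vanish.

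\subsubsection{The lower bound via forward and backward martingales}
Set $p:=\min\{2,\sqrt2/\gamma\}\in(1,2]$. Substituting the two possible values of $p$ gives
\begin{equation}\label{p-D}
1-\frac1p-\frac{(p-1)\gamma^2}{2}=\frac{D_\gamma}{2}.
\end{equation}
The lower bound is a consequence of the following estimate.

\begin{theorem}\label{thm-max}
Let $0<\gamma<\sqrt2$. There is $C_\gamma<\infty$ such that, for every integer $m\ge1$,
\[
\E\Big[\sup_{2^{m-2}\le\xi\le2^{m-1}}|\widehat{\mu_\gamma}(\xi)|\Big]\le C_\gamma\, m^{1-1/p}\,2^{-mD_\gamma/2}.
\]
\end{theorem}

We do not claim that the power of $m$ is optimal. Finer logarithmic corrections on the circle, for $\gamma>\sqrt2/2$, are given by Guo \cite{Guo26}.

Let $\rho_m(t)$ be the approximating density at scale $h=2^{-m}$. It is the normalized exponential of a white noise over a cone above $t$. Let $\rho_m^+(t)$ be the same exponential over the intersection of the cones above $t$ and $t+h$. As in the classical proof of the Riemann--Lebesgue lemma, the Fourier transform of $\rho_m$ at frequencies near $1/(2h)$ is controlled by that of
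\begin{equation}\label{fb}
\rho_m(t+h)-\rho_m(t)=\big[\rho_m(t+h)-\rho_m^+(t)\big]-\big[\rho_m(t)-\rho_m^+(t)\big].
\end{equation}
The key point is the following.
\begin{center}
\it Along an arithmetic progression of step at least $h$, the first bracket is a forward\\ martingale difference and the second is a backward martingale difference.
\end{center}
The increments $\rho_k-\rho_{k-1}$ of the finer scales are also martingale differences along progressions. Hence a single estimate, Proposition~\ref{prop-key}, applies to every term.

The use of the cone model, the telescoping over scales and the optimization behind \eqref{p-D} follow \cite{LQT24}. Cutting at the scale of the frequency is as in \cite{OV26}, and scalar concentration was used for cascades by Chen--Li--Suomala \cite{CLS24}. The identity \eqref{fb} is in the spirit of the Lyons--Zheng decomposition for reversible Markov processes \cite{LZ88}. We are not aware of an earlier use of it for the Fourier decay of chaos.

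\section{Preliminaries}

\subsection{Fourier dimension and Riesz energy}
For a finite positive measure $\nu$ on $[0,1]$ and $\xi\in\R$, write $\widehat\nu(\xi)=\int e^{-2\pi i\xi t}\nu(\dd t)$ and
\[
\dim_F(\nu):=\sup\big\{D\in[0,1): |\widehat\nu(\xi)|^2=O(|\xi|^{-D})\text{ as }|\xi|\to\infty\big\}.
\]
For $0<s<1$ there is a constant $c_s>0$ such that (see \cite[Theorem~3.10]{Mat15})
\[
I_s(\nu):=\iint\frac{\nu(\dd t)\nu(\dd u)}{|t-u|^s}=c_s\int_\R|\widehat\nu(\xi)|^2|\xi|^{s-1}\dd\xi .
\]
In particular,
\begin{equation}\label{energy}
I_s(\nu)=\infty\quad\Longrightarrow\quad\dim_F(\nu)\le s.
\end{equation}

For a locally integrable function $f$ on $\R$, the transform is always taken over the unit interval: $\widehat f(\xi):=\int_0^1f(t)e^{-2\pi i\xi t}\dd t$. For a random function $F$ on a finite non-empty set $\Xi$, we abbreviate
\[
\|F\|_\Xi:=\E\Big[\max_{\xi\in\Xi}|F(\xi)|\Big].
\]

\subsection{A maximal inequality for martingales}
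The next lemma uses a standard exponential supermartingale. See \cite[Lemma~B.1]{BT08} for $p=2$, and \cite{FGL14} for related inequalities with $p<2$.

\begin{lemma}\label{lem-max}
Let $1<p\le2$ and let $d_1,\dots,d_n\in L^p$ be real martingale differences. Let $a_1,\dots,a_n$ be deterministic complex functions on a finite non-empty set $\Xi$, with $|a_j|\le1$. Then
\[
\Big\|\sum_{j=1}^na_jd_j\Big\|_\Xi\le6\,\big[\log(4\,\#\Xi)\big]^{1-1/p}\Big(\sum_{j=1}^n\E[|d_j|^p]\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
For every real $x$,
\begin{equation}\label{elem}
e^{x-|x|^p}\le1+x+|x|^p.
\end{equation}
Indeed, if $|x|\le1$, then $e^x\le1+x+x^2\le1+x+|x|^p$. If $|x|\ge1$, then the left side of \eqref{elem} is at most $1$ and the right side is at least $1$.

Let $\E_{j-1}$ denote conditional expectation given $d_1,\dots,d_{j-1}$. For $\theta>0$ and constants $b_j\in[-1,1]$, the inequality \eqref{elem} with $x=\theta b_jd_j$ gives
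\[
\E_{j-1}\big[e^{\theta b_jd_j-\theta^p|d_j|^p}\big]\le1+\theta^p\E_{j-1}[|d_j|^p]\le e^{\theta^p\E_{j-1}[|d_j|^p]}.
\]
By successive conditioning,
\[
\E\Big[\exp\Big(\theta\sum_jb_jd_j-\theta^pV\Big)\Big]\le1,\qquad\text{where } V:=\sum_j\big(|d_j|^p+\E_{j-1}[|d_j|^p]\big).
\]
Let $S$ be the largest of the $4\,\#\Xi$ numbers $\pm\operatorname{Re}\sum_ja_j(\xi)d_j$ and $\pm\operatorname{Im}\sum_ja_j(\xi)d_j$. Put $L=\log(4\,\#\Xi)$ and $\sigma^p=\sum_j\E[|d_j|^p]$; we may assume $\sigma>0$. Bounding a maximum by a sum gives $\E[e^{\theta S-\theta^pV}]\le e^L$, so Jensen's inequality yields
\[
\theta\,\E[S]\le L+2\theta^p\sigma^p.
\]
With $\theta=L^{1/p}/\sigma$ this reads $\E[S]\le3L^{1-1/p}\sigma$. Finally, $|\sum_ja_j(\xi)d_j|\le2S$ on $\Xi$.
\end{proof}

\section{The white noise construction of GMC}\label{sec-gmc}

We define $\mu_\gamma$ by the construction of Bacry and Muzy \cite{BM03}, as in \cite{LQT24}. Let $W$ be a Gaussian white noise on $\R\times(0,\infty)$ with control measure $\lambda=y^{-2}\dd x\,\dd y$. For $m\ge0$ and $t\in\R$, consider the truncated cone
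\[
\CC_m(t):=\big\{(x,y):\ y>2^{-m},\ |x-t|<\tfrac12\min\{y,1\}\big\}.
\]
The process $\psi_m(t):=W(\CC_m(t))$ has covariance $\lambda(\CC_m(t)\cap\CC_m(u))=K_m(|t-u|)$, where
\begin{equation}\label{cov}
K_m(r)=\int_{2^{-m}}^\infty\big(\min\{y,1\}-r\big)_+\frac{\dd y}{y^2}
=\begin{cases}
m\log2+1-2^mr & \text{if } 0\le r\le2^{-m},\\
\log(1/r) & \text{if } 2^{-m}\le r\le1.
\end{cases}
\end{equation}
For a Borel set $A$ with $\lambda(A)<\infty$, put
\[
X(A):=\exp\Big(\gamma W(A)-\frac{\gamma^2}{2}\lambda(A)\Big),\qquad\text{and let}\qquad\rho_m(t):=X(\CC_m(t)).
\]
All processes below are continuous in probability, and we take jointly measurable versions of them.

By Kahane's theorem \cite{Kah85} (see also \cite{BM03, RV14}), for each $\gamma\in(0,\sqrt2)$ the measures $\mu_{\gamma,m}(\dd t):=\rho_m(t)\dd t$ on $[0,1]$ almost surely converge weakly to a measure $\mu_\gamma$, and
\[
Z_\gamma:=\mu_\gamma([0,1])\in(0,\infty)\quad\text{a.s.}
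\]
Fatou's lemma gives $\E[\mu_\gamma(U)]\le|U|$ for relatively open $U\subset[0,1]$. Thus $\E[Z_\gamma]\le1$, and a fixed point is almost surely not an atom. Hence $\mu_{\gamma,m}(I)\to\mu_\gamma(I)$ almost surely, for each fixed interval $I$.

\begin{properties}
The weights and the cones satisfy:
\begin{itemize}
\item[(P1)] $X(A)$ has mean one and is independent of the family $\{X(B):B\cap A=\varnothing\}$. If $B\subset A$, then $X(A)=X(B)X(A\setminus B)$ almost surely.
\item[(P2)] If $A\subset\CC_m(t)$, then $\|X(A)\|_{L^p}=e^{(p-1)\gamma^2\lambda(A)/2}\le(e\,2^m)^{(p-1)\gamma^2/2}$.
\item[(P3)] If $|t-u|\ge2^{-(m-1)}$ and $m\ge1$, then $\CC_m(t)\cap\CC_m(u)\subset\CC_{m-1}(t)$.
\item[(P4)] If $v$ lies between $u$ and $t$, then $\CC_m(t)\cap\CC_m(u)\subset\CC_m(v)$.
\end{itemize}
\end{properties}

\begin{proof}
(P1) and (P2) follow from the definition of white noise and from $\lambda(\CC_m(t))=m\log2+1$. For (P3), a point $(x,y)$ lying in both cones has $y>|t-u|$. For (P4), note that $|x-v|\le\max\{|x-u|,|x-t|\}$.
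\end{proof}

For the upper bound we also need the well-known exact scaling of the model \cite{BM03}, jointly for two parameters.

\begin{lemma}\label{lem-scaling}
Let $\mu_\beta$ and $\mu_\gamma$, with $\beta,\gamma\in(0,\sqrt2)$, be built from the same noise $W$. Let $I\subset[0,1]$ be an interval of length $h=2^{-m}=e^{-\ell}$, and let $G$ be a standard normal variable independent of $W$. Then
\[
\big(\mu_\alpha(I)\big)_{\alpha\in\{\beta,\gamma\}}\overset{\mathrm{law}}{=}\big(h\,e^{\alpha\sqrt\ell\,G-\alpha^2\ell/2}Z_\alpha\big)_{\alpha\in\{\beta,\gamma\}}.
\]
\end{lemma}

\begin{proof}
By \eqref{cov}, $K_{m+k}(hr)=K_k(r)+\ell$ for $0\le r\le1$. So, if $a$ is the left end-point of $I$, the processes $\psi_{m+k}(a+ht)$ and $\psi_k(t)+\sqrt\ell\,G$, indexed by $t\in[0,1]$, have the same law. Take the two normalized exponentials, integrate in $t$, and let $k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-max}}

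In this section $\gamma$ is fixed, $p=\min\{2,\sqrt2/\gamma\}$, and the constants implied by $\lesssim$ depend only on $\gamma$.

\subsection{The martingale estimate along progressions}
For $m\ge1$ and $t\in\R$, define
\[
\rho_m^\pm(t):=X\big(\CC_m(t)\cap\CC_m(t\pm2^{-m})\big).
\]
These two processes are translates of each other:
\begin{equation}\label{translate}
\rho_m^-(t)=\rho_m^+(t-2^{-m}).
\end{equation}

\begin{proposition}\label{prop-key}
Let $m\ge1$ and let $f$ be any of the three processes $\rho_{m-1}$, $\rho_m^-$, $\rho_m^+$. Then, for every finite non-empty set $\Xi\subset\R$,
\[
\big\|\widehat{\rho_m}-\widehat f\,\big\|_\Xi\lesssim\big[\log(4\,\#\Xi)\big]^{1-1/p}\,2^{-mD_\gamma/2}.
\]
\end{proposition}

\begin{proof}
Put $\delta=2^{-(m-1)}$. In each case $f(t)=X(B(t))$ for a set $B(t)\subset\CC_m(t)$, so by (P1),
\[
d(t):=\rho_m(t)-f(t)=X(B(t))\,\big[X(\CC_m(t)\setminus B(t))-1\big].
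\]

Suppose first that $f=\rho_{m-1}$ or $f=\rho_m^-$. By (P3) or (P4) respectively,
\begin{equation}\label{fresh}
\CC_m(t)\cap\CC_m(u)\subset B(t)
\end{equation}
for all $u\le t-\delta$. Thus $\CC_m(t)\setminus B(t)$ is disjoint from $B(t)$ and from all the cones $\CC_m(u)$ with $u\le t-\delta$. By (P1), the bracket above is centered and is independent of the family formed by $X(B(t))$ and the $d(u)$, $u\le t-\delta$. Therefore, for each $r\in[0,\delta)$,
\[
d(r),\ d(r+\delta),\ \dots,\ d(r+1-\delta)
\]
is a sequence of $1/\delta$ martingale differences. If $f=\rho_m^+$, then (P4) gives \eqref{fresh} for all $u\ge t+\delta$, and the same conclusion holds for this sequence read in reverse order.

In all three cases, $\|d(t)\|_{L^p}\lesssim2^{m(p-1)\gamma^2/2}$ by (P2). Now write
\[
\widehat d(\xi)=\int_0^\delta\sum_{0\le j<1/\delta}e^{-2\pi i\xi(r+j\delta)}\,d(r+j\delta)\,\dd r
\]
and apply Lemma~\ref{lem-max} to the sum, for each fixed $r$. This gives
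\[
\|\widehat d\,\|_\Xi\lesssim\delta\cdot\big[\log(4\,\#\Xi)\big]^{1-1/p}\cdot\delta^{-1/p}\,2^{m(p-1)\gamma^2/2},
\]
which is the stated bound by \eqref{p-D}.
\end{proof}

\subsection{Derivation of Theorem \ref{thm-max} from Proposition \ref{prop-key}}
Fix $m\ge1$ and put
\[
h=2^{-m},\qquad\Xi=h\Z\cap[2^{m-2},2^{m-1}],\qquad\varepsilon_m=m^{1-1/p}\,2^{-mD_\gamma/2}.
\]
Then $\#\Xi\le4^m$, so $\log(4\,\#\Xi)\lesssim m$. Also $h\le\varepsilon_m$.

\medskip
\noindent{\it Step 1. The coarse scales.}
Let $z=z(\xi)=e^{-2\pi i\xi h}$. For $\xi\in\Xi$ we have $\frac14\le\xi h\le\frac12$, so $\operatorname{Re}z\le0$ and $|1-z|\ge1$. Consider the identity
\begin{equation}\label{shift}
(1-z)\,\widehat{\rho_m}=\big(\widehat{\rho_m}-\widehat{\rho_m^-}\big)-z\big(\widehat{\rho_m}-\widehat{\rho_m^+}\big)+\big(\widehat{\rho_m^-}-z\,\widehat{\rho_m^+}\big).
\end{equation}
By Proposition~\ref{prop-key}, the first two terms on the right have $\|\cdot\|_\Xi\lesssim\varepsilon_m$. By \eqref{translate}, the third term is
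\[
z\Big(\int_{-h}^0-\int_{1-h}^1\Big)\rho_m^+(t)\,e^{-2\pi i\xi t}\,\dd t,
\]
which has $\|\cdot\|_\Xi\le2h$ because $\rho_m^+$ is positive with mean one. Hence $\|\widehat{\rho_m}\|_\Xi\lesssim\varepsilon_m$ by \eqref{shift}.

\medskip
\noindent{\it Step 2. The fine scales.}
By weak convergence, almost surely $\widehat{\rho_k}\to\widehat{\mu_\gamma}$ pointwise. We apply Proposition~\ref{prop-key} at each level $k>m$, with the same set $\Xi$. Since $D_\gamma>0$,
\[
\|\widehat{\mu_\gamma}-\widehat{\rho_m}\|_\Xi\le\sum_{k>m}\|\widehat{\rho_k}-\widehat{\rho_{k-1}}\|_\Xi\lesssim m^{1-1/p}\sum_{k>m}2^{-kD_\gamma/2}\lesssim\varepsilon_m.
\]

\medskip
\noindent{\it Step 3. Conclusion.}
Steps 1 and 2 give $\|\widehat{\mu_\gamma}\|_\Xi\lesssim\varepsilon_m$. Every point of $[2^{m-2},2^{m-1}]$ lies within $h$ of $\Xi$, and $\widehat{\mu_\gamma}$ is Lipschitz with constant $2\pi Z_\gamma$. Therefore
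\[
\E\Big[\sup_{2^{m-2}\le\xi\le2^{m-1}}|\widehat{\mu_\gamma}(\xi)|\Big]\le\|\widehat{\mu_\gamma}\|_\Xi+2\pi h\,\E[Z_\gamma]\lesssim\varepsilon_m.
\]
Theorem~\ref{thm-max} is proved. \qed

\section{Proof of Theorem \ref{thm-main}}

Fix $\gamma\in(0,\sqrt2)$. The two lemmas of this section together give Theorem~\ref{thm-main}.

\subsection{The lower bound}

\begin{lemma}
With probability one, $\dim_F(\mu_\gamma)\ge D_\gamma$.
\end{lemma}

\begin{proof}
Let $0<\tau<D_\gamma$. By Theorem~\ref{thm-max}, the series
\[
\sum_{m\ge1}2^{m\tau/2}\sup_{2^{m-2}\le\xi\le2^{m-1}}|\widehat{\mu_\gamma}(\xi)|
\]
has finite expectation, so its terms are almost surely bounded. As $|\widehat{\mu_\gamma}|$ is even, this gives $|\widehat{\mu_\gamma}(\xi)|^2=O(|\xi|^{-\tau})$ almost surely. Let $\tau$ increase to $D_\gamma$ along a sequence.
\end{proof}

\subsection{The upper bound}

\begin{lemma}
With probability one, $\dim_F(\mu_\gamma)\le D_\gamma$.
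\end{lemma}

\begin{proof}
By \eqref{energy}, it suffices to fix $s\in(D_\gamma,1)$ and show that $I_s(\mu_\gamma)=\infty$ almost surely. The function
\[
g(\beta):=1-\gamma^2+\tfrac12(\beta-2\gamma)^2
\]
satisfies $\inf_{0<\beta<\sqrt2}g(\beta)=g(\min\{2\gamma,\sqrt2\})=D_\gamma$. Choose $\beta\in(0,\sqrt2)$ with $g(\beta)<s$, and build $\mu_\beta$ from the same noise as $\mu_\gamma$.

Let $\mathscr D_m$ be a partition of $[0,1]$ into $2^m$ intervals of length $h=2^{-m}=e^{-\ell}$. Sorting the intervals according to whether $\mu_\gamma(I)^2\ge h^s\mu_\beta(I)$ or not, we get
\begin{equation}\label{split}
Z_\beta\le h^{-s}\sum_{I\in\mathscr D_m}\mu_\gamma(I)^2+R_m\le\iint_{|t-u|\le h}\frac{\mu_\gamma(\dd t)\mu_\gamma(\dd u)}{|t-u|^s}+R_m,
\end{equation}
where
\[
R_m:=\sum_{I\in\mathscr D_m}\mu_\beta(I)\,\one\big\{\mu_\gamma(I)^2<h^s\mu_\beta(I)\big\}.
\]
We compute $\E[R_m]$ by Lemma~\ref{lem-scaling}. Weighting by $e^{\beta\sqrt\ell\,G-\beta^2\ell/2}$ amounts to replacing $G$ by $G+\beta\sqrt\ell$, so
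\begin{align*}
\E[R_m]&=\E\Big[e^{\beta\sqrt\ell\,G-\beta^2\ell/2}Z_\beta\,\one\big\{Z_\gamma^2<Z_\beta\,e^{(\beta-2\gamma)\sqrt\ell\,G+(1+\gamma^2-\beta^2/2-s)\ell}\big\}\Big]\\
&=\E\Big[Z_\beta\,\one\big\{Z_\gamma^2<Z_\beta\,e^{(\beta-2\gamma)\sqrt\ell\,G+(g(\beta)-s)\ell}\big\}\Big].
\end{align*}
Since $g(\beta)<s$ and $Z_\gamma>0$, the last indicator tends to $0$ almost surely as $m\to\infty$. By dominated convergence $\E[R_m]\to0$, and hence $\liminf_mR_m=0$ almost surely.

On the event $\{I_s(\mu_\gamma)<\infty\}$, the diagonal is null for $\mu_\gamma\otimes\mu_\gamma$, so the integral in \eqref{split} tends to $0$. Thus $Z_\beta=0$ almost surely on this event. Since $Z_\beta>0$ almost surely, the event has probability zero.
\end{proof}

\begin{thebibliography}{CHQW24}

\bibitem[BM03]{BM03} E.~Bacry and J.-F.~Muzy. Log-infinitely divisible multifractal processes. {\em Comm. Math. Phys.}, 236:449--475, 2003.

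\bibitem[BT08]{BT08} B.~Bercu and A.~Touati. Exponential inequalities for self-normalized martingales with applications. {\em Ann. Appl. Probab.}, 18:1848--1869, 2008.

\bibitem[Ber23]{Ber23} F.~Bertacco. Multifractal analysis of Gaussian multiplicative chaos and applications. {\em Electron. J. Probab.}, 28, 2023.

\bibitem[CHQW24]{CHQW24} X.~Chen, Y.~Han, Y.~Qiu, and Z.~Wang. Harmonic analysis of Mandelbrot cascades -- in the context of vector-valued martingales. arXiv:2409.13164, 2024.

\bibitem[CLQ25]{CLQ25} Y.~Chen, Z.~Lin, and Y.~Qiu. Exact values of Fourier dimensions of Gaussian multiplicative chaos on high dimensional torus. arXiv:2507.23494, 2025.

\bibitem[CLS24]{CLS24} C.~Chen, B.~Li, and V.~Suomala. Fourier dimension of Mandelbrot multiplicative cascades. arXiv:2409.13455, 2024.

\bibitem[FGL14]{FGL14} X.~Fan, I.~Grama, and Q.~Liu. Martingale inequalities of type Dzhaparidze and van Zanten. arXiv:1404.4776, 2014.

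\bibitem[FJ19]{FJ19} K.~Falconer and X.~Jin. Exact dimensionality and projection properties of Gaussian multiplicative chaos measures. {\em Trans. Amer. Math. Soc.}, 372:2921--2957, 2019.

\bibitem[Guo26]{Guo26} F.~Guo. The Fourier dimension conjecture for complex Gaussian multiplicative chaos on the circle. arXiv:2611.15733, 2026.

\bibitem[GV23]{GV23} C.~Garban and V.~Vargas. Harmonic analysis of Gaussian multiplicative chaos on the circle. arXiv:2311.04027, 2023.

\bibitem[Kah85]{Kah85} J.-P.~Kahane. Sur le chaos multiplicatif. {\em Ann. Sci. Math. Qu\'ebec}, 9:105--150, 1985.

\bibitem[LQT24]{LQT24} Z.~Lin, Y.~Qiu, and M.~Tan. Harmonic analysis of multiplicative chaos. Part I: the proof of Garban-Vargas conjecture for 1D GMC. arXiv:2411.13923, 2024.

\bibitem[LQT25]{LQT25} Z.~Lin, Y.~Qiu, and M.~Tan. Harmonic analysis of multiplicative chaos. Part II: a unified approach to Fourier dimensions. arXiv:2505.03298, 2025.

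\bibitem[LZ88]{LZ88} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. {\em Ast\'erisque}, 157--158:249--271, 1988.

\bibitem[Mat15]{Mat15} P.~Mattila. {\em Fourier analysis and Hausdorff dimension}. Cambridge University Press, 2015.

\bibitem[OV26]{OV26} M.-A.~Orsoni and W.~Verreault. Fourier decay of Gaussian multiplicative chaos and boundary geometry. arXiv:2609.11761, 2026.

\bibitem[RV14]{RV14} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. {\em Probab. Surv.}, 11:315--392, 2014.

\end{thebibliography}

\end{document}
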